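\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[A universal local limit theorem]
{A universal local limit theorem for multitype branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider branching processes with an arbitrary set of types, under uniform conditions of
second moment and non degeneracy, and with no spectral assumption on the mean operator. We
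prove that counts of individuals, such as the size of a generation or the total progeny, satisfy
$\p(X=k)\le C/k$, with a universal modulus of continuity in $k$. It follows that in the aperiodic
case, limit theorems in law for these counts are automatically local, and that joint limit
theorems remain valid under the exact conditioning $X=k$. Under exponential moments, the
generating function of $X$ extends to a universal $\Delta$-domain. We also obtain sub-Gaussian
bounds for the height of trees conditioned on their size. The proofs rest on the Schwarz--Pick
lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A classical formula of Otter \cite{ot} and Dwass \cite{dw} expresses the law of the total progeny of
a Galton--Watson tree in terms of a random walk. Chaumont and Liu \cite{cl} and Chaumont \cite{ch}
extended this reduction to forests with $d$ types, which they code by $d$ independent walks. In
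\cite{ch} the branching process itself is recovered from the walks by a time change of Lamperti
type. These codings give access to the point probabilities of the total progeny, but they require
finitely many types and give no such formula for the size of a generation.

Local limit theorems for generation sizes have been proved one model at a time. With one type, see
\cite{kns,nv} for the critical case, \cite{ds} for the supercritical case, and the recent paper
\cite{xz} for varying environments. For the total progeny, singularity analysis applies to finite
polynomial systems \cite{bd}, and to infinite systems under irreducibility and compactness
conditions \cite{dgm}. Limit theorems \emph{in law} are known in much greater generality, for
instance for decomposable processes \cite{fn,su}, in general varying environments \cite{ke}, and
with infinitely many types \cite{dr,po,hhkw}.

In this work we show that the passage from a limit in law to a local limit can be made once for
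all models. Let $X$ count individuals in a branching tree with any set of types. Under a second
moment condition and a non degeneracy condition, both bearing on the offspring of a single
individual, we prove that
\[
\p(X=k\,|\,X>0)\le\frac Ck\,,\qquad
\big|\p(X=k+j\,|\,X>0)-\p(X=k\,|\,X>0)\big|\le C\,\frac{j}{k^2}\log\frac{ek}j\,,
\]
where $1\le j\le k$ is a multiple of a fixed period. The constant and the period depend only on the
constants in these two conditions. The process need not be irreducible, homogeneous in time or
critical, and its mean operator need not have a leading eigenvalue. In the aperiodic case the
rescaled point probabilities therefore form a relatively compact family of functions, and
convergence in law implies uniform convergence, see Theorem \ref{transfer}.

The method does not use any asymptotics of the generating function $\psi$ of $X$. The
Schwarz--Pick lemma shows that $1-|\psi|^2$, as a function of the initial type, is superharmonic
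for the linearised branching equation. Its defect of harmonicity controls all the nonlinear terms
of this equation. The results are stated in Section \ref{main}, the generating function is studied
in Section \ref{gen}, and the proofs are completed in Section \ref{proofs}.

\section{Main results}\label{main}

We write $\mathbb{Z}_+=\{0,1,\dots\}$, $a\wedge b=\min(a,b)$, and $\omega(t)=t\log(e/t)$ for
$t\in[0,1]$, with $\omega(0)=0$. The set of types $E$ is a standard Borel space, and all functions
on $E$ are measurable.

An individual of type $x$ has a \emph{score} $\chi\in\mathbb{Z}_+$ and a finite number $\nu$ of
children, with types $x_1,\dots,x_\nu$. The score together with the unordered family of these types
is called its \emph{litter}. The law of the litter depends measurably on $x$, and given their types
the individuals of a generation reproduce independently. Under $\p_x$ the tree starts from one
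individual of type $x$, and the symbols $\chi,\nu,x_i$ refer to this root. We study
\[X=\sum_v\chi(v)\in\mathbb{Z}_+\cup\{\infty\}\,,\]
the sum being over all individuals. If $\chi=\nu$, then $X+1$ is the total progeny. The generation
can always be made part of the type. Then the choice $\chi=\nu$ in generation $n-1$, and $\chi=0$
elsewhere, gives the size of generation $n$.

For $|s|\le1$, for $g:E\to\mathbb{C}$ with $|g|\le1$, and for bounded $h$, set
\[f_x(s,g)=\E_x\Big[s^\chi\prod_{i=1}^\nu g(x_i)\Big]\,,\qquad
Mh(x)=\E_x\Big[\sum_{i=1}^\nu h(x_i)\Big]\,,\qquad m(x)=\E_x[\chi]\,.\]
We assume that $\chi$ and $\nu$ have finite means. Fix $\delta\in(0,1]$ and $K\ge1$. Our
conditions are the following, each being required for all $x\in E$.
\begin{itemize}
\item[(A1)] \emph{Non degeneracy:} $1-|f_x(s,g)|^2\ge\delta\,|1-f_x(s,g)|^2$, for all $s$ and $g$
as above.
\item[(A2)] \emph{Second moments:} $\E_x[\chi^2]\le Km(x)$, and
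$\E_x[\nu\sum_ih(x_i)]\le K\,Mh(x)$ for all bounded $h\ge0$.
\item[(A3)] \emph{Aperiodicity:} $\E_x|1-s^\chi|^2\ge\delta\,|1-s|^2m(x)$, for $|s|=1$.
\end{itemize}

Condition (A1) holds if $\p_x(\chi=\nu=0)\ge\delta$. It also holds for many processes which cannot
die out, see Lemma \ref{litters}. The second part of (A2) says that a child of any given type has a
bounded mean number of siblings. It is satisfied if $\nu$ is bounded, if the offspring are Poisson
point processes with bounded total intensity, or if there are finitely many types and finite
variances. With one type in a varying environment it is akin to the regularity condition of
Kersting \cite{ke}. Finally (A3) holds if $\p_x(\chi=1)\ge\delta\,m(x)$.

Our first result needs no aperiodicity.

\begin{thm}\label{bound}
Assume {\rm(A1)} and {\rm(A2)}. There are a constant $C$ and an integer $q\ge1$, depending only on
$\delta$ and $K$, such that for all $x\in E$ and $1\le k\le l\le2k$ with $l\equiv k$ modulo $q$,
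\begin{gather*}
\p_x(X=k)\le\frac Ck\,\p_x(X>0)\,,\\
|\p_x(X=l)-\p_x(X=k)|\le\frac Ck\,\omega\Big(\frac{l-k}k\Big)\,\p_x(X>0)\,.
\end{gather*}
\end{thm}

In the aperiodic case the factor $\p_x(X>0)$ can be improved, which matters for the total progeny.
We can also follow other features of the tree. Call \emph{additive functional} a variable
\begin{equation}\label{Y}
Y=\sum_{v\neq\text{root}}y(\text{type of }v)\,,\qquad\text{where } y:E\to[0,\infty]\,.
\end{equation}
Nothing is assumed on $y$. Examples are the integrals of nonnegative functions against the profile
of the tree, or against the occupation measure of a branching random walk. Another is the variable
equal to $\infty$ if the tree reaches generation $r\ge1$ and to $0$ otherwise.

\begin{thm}\label{refined}
Assume {\rm(A1)--(A3)}. Let $Y$ be an additive functional and $p(k)=\E_x[e^{-Y};X=k]$. For
$1\le k<l\le2k$ and $\ee=\omega((l-k)/k)$,
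\[p(k)\le\frac Ck\,\E_x\Big[\Big(\frac Xk+Y\Big)\wedge1\Big]\,,\qquad
|p(l)-p(k)|\le\frac Ck\,\E_x\Big[\Big(\frac Xk+\ee Y\Big)\wedge\ee\Big]\,,\]
where $C$ depends only on $\delta$ and $K$.
\end{thm}

We now state the local limit theorem. The set of types, the laws of the litters and the initial
type may all depend on $n$.

\begin{thm}\label{transfer}
Let $X_n$ be the total scores of a sequence of trees satisfying {\rm(A1)--(A3)} with the same
$\delta$ and $K$. Let $a_n\to\infty$ and $b_n>0$ be such that
\begin{equation}\label{small}
\lim_{\ee\to0}\limsup_{n\to\infty}b_n\,\E[(X_n/a_n)\wedge\ee]=0\,,
\end{equation}
which is the case whenever $b_n\p(X_n>0)$ is bounded.
\begin{itemize}
\item[$1.$] If $b_n\p(X_n/a_n\in\cdot)$ converges vaguely on $(0,\infty)$, then the limit has a
continuous density $\varphi$, and for all $\eta>0$,
\[\lim_{n\to\infty}\ \sup_{k\ge\eta a_n}\big|a_nb_n\p(X_n=k)-\varphi(k/a_n)\big|=0\,.\]
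\item[$2.$] Let $Y_n$ be a vector of $r$ additive functionals of the $n$-th tree, such that
$b_n\E[|Y_n|\wedge1]$ is bounded. Suppose that $b_n\p((X_n/a_n,Y_n)\in\cdot)$ converges vaguely on
$(0,\infty)\times[0,\infty]^r$. Then the limit can be written $\varphi(t)\,dt\,\mu_t(dy)$, in such a
way that
\[\p(Y_n\in\cdot\,|\,X_n=k_n)\longrightarrow\mu_t\quad\text{weakly,}\]
whenever $k_n/a_n\to t\in(0,\infty)$ and $\varphi(t)>0$.
\end{itemize}
\end{thm}

\noindent The choice $b_n=1$ corresponds to theorems of Kesten--Stigum type, and the choice
$b_n=1/\p(X_n>0)$ to theorems of Yaglom type. In particular, no limit law in such a theorem can have
a singular part on $(0,\infty)$. As an illustration, we treat two families of processes in
continuous time. The first is the one considered in \cite{ch}, and the second includes branching
diffusions killed at a boundary, as in \cite{po}.

\begin{corollary}\label{cont}
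Let $Z_t$ be the number of individuals alive at time $t$ in one of the following processes, started
from a single individual.
\begin{itemize}
\item[$(a)$] A Markov branching process with finitely many types and finite variances, reducible or
not. For each type, either extinction is possible or an individual can split into exactly two
individuals of its own type.
\item[$(b)$] A system of particles which follow any Markov motion, possibly killed, and branch on
the spot at a constant rate. The offspring law $(p_j)$ has finite variance and $p_0+p_2>0$.
\end{itemize}
Then $\p(Z_t=k)\le C\,\p(Z_t>0)/k$ for all $t\ge1$ and $k\ge1$. If $a_t\to\infty$ and $Z_t/a_t$,
given $Z_t>0$, converges in law as $t\to\infty$, then the limit has a continuous density $\varphi$
on $(0,\infty)$, and $a_t\p(Z_t=k\,|\,Z_t>0)-\varphi(k/a_t)\to0$ uniformly in $k\ge\eta a_t$, for
every $\eta>0$.
\end{corollary}

The singularity analysis of Flajolet and Odlyzko \cite{fo} requires the continuation of a
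generating function to a $\Delta$-domain. This is usually derived from the particular form of the
equations. Under exponential moments, it holds for all of them at once.

\begin{thm}\label{analytic}
Assume {\rm(A1)} and {\rm(A2)}, and that for all $x$, $n\ge2$ and bounded $h\ge0$,
\begin{equation}\label{expo}
\E_x[\chi^n]\le K^nn!\,m(x)\,,\qquad\E_x\Big[\nu^{n-1}\sum_ih(x_i)\Big]\le K^nn!\,Mh(x)\,.
\end{equation}
There are $c>0$ and $q\ge1$, depending only on $\delta$ and $K$, such that $\sum_k\p_x(X=k)s^k$
extends to a holomorphic function, bounded by $2$, on
\[\Delta=\{re^{\ii\theta}:0\le r<1+c\,|1-e^{\ii q\theta}|\}\,.\]
Under {\rm(A3)} one can take $q=1$.
\end{thm}

Our last result concerns the total progeny $N$ and the height $H$ of the tree, the root being at
height $0$. For one type, sub-Gaussian bounds for $H/\sqrt N$ are due to Addario-Berry, Devroye and
Janson \cite{adj} for conditioned trees, and to Addario-Berry \cite{ab} without conditioning.
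Conditioned trees with finitely many types are studied in \cite{abst}.

\begin{thm}\label{height}
Take $\chi=\nu$ and assume {\rm(A1)}.
\begin{itemize}
\item[$1.$] For $s\in(0,1)$, $\tau=(1-s)/(1+s)$ and all integers $r\ge1$,
\[\E_x[s^N;H\ge r]\le\frac{1-\E_x[s^N]}{\sinh^2(r\sqrt{\delta\tau})}\,.\]
\item[$2.$] Assume also {\rm(A2)} and {\rm(A3)}. Let $x$ be a type for which $\p_x(N>k)$ is
regularly varying with index $-\alpha$, $0<\alpha<1$. Then $\p_x(N=k)\sim\alpha\,\p_x(N>k)/k$.
Moreover there are $C,c>0$ such that for all large $k$ and all $t\ge0$,
\[\p_x(H\ge t\sqrt k\,|\,N=k)\le Ce^{-ct^2}\,.\]
\end{itemize}
\end{thm}

Let us comment on the assumptions. Deterministic trees show that (A1) cannot be dropped.

Condition (A2) cannot be replaced by a uniform bound on second moments. Indeed, take a one type
process with Poisson offspring of mean $2$. Give each individual of generation $n$ the score $B$
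with probability $2^{-n}$, all other scores being $0$. For $n$ large the second moments are bounded,
while $\p(X=B)$ is bounded below independently of $B$.

The exponent $2$ cannot be lowered to $\beta\in(1,2)$ in Theorem \ref{refined} either. Let the root
be childless, with score $B$ with probability $B^{-\beta}$, and otherwise $0$ or $1$ with equal
probabilities. Then $\E[\chi^\beta]/\E[\chi]$ is bounded, but $\p(X=B)$ is not $O(B^{-2})$.

Finally, the results concern one count at a time, under second moments, in the range
$k\ge\eta a_n$. They do not contain the asymptotics for $k=o(a_n)$ of \cite{kns,nv}, nor the
infinite variance case of \cite{ds}.

\section{Generating functions on the unit circle}\label{gen}

\subsection{The non degeneracy condition}
We add litters by adding their scores and merging their families of types. The next lemma says that
(A1) holds as soon as $j+1$ litters can be regrouped into $j$ litters.

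\begin{lemma}\label{litters}
Let $\eta\in(0,1]$, $j\ge0$ and $x\in E$. Suppose that on some probability space there are random
litters such that $\xi_0+\dots+\xi_j=\xi'_1+\dots+\xi'_j$, each of which has a law bounded by
$\eta^{-1}$ times the law of the litter of type $x$. Then {\rm(A1)} holds at $x$ with
$\delta=\eta/(4j+1)^2$.
\end{lemma}

\begin{proof}
Write $f=f_x(s,g)$ and $\ee^2=1-|f|^2$, and let $V(\xi)=s^\chi\prod_ig(x_i)$ for a litter $\xi$.
Since $\E_x|V-f|^2\le\ee^2$, each of our litters satisfies $\E|V(\xi)-f|\le\ee/\sqrt\eta$. As
$\prod_iV(\xi_i)=\prod_iV(\xi_i')$, we get $|f^{j+1}-f^j|\le(2j+1)\ee/\sqrt\eta$. Hence
\[|1-f|\le|f|^j|1-f|+2(1-|f|^j)\le(4j+1)\ee/\sqrt\eta\,.\qedhere\]
\end{proof}

\noindent The case $j=0$ is that of an empty litter. With one type, the lemma also applies when the
number of children can take two consecutive values.

\subsection{A superharmonic function}\label{super}
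In the rest of this section we assume (A1) and (A2), and the constants $C,c$ depend only on $\delta$
and $K$. We also assume that the height of the tree is bounded by a constant which does not depend on
the initial type. This bound plays no role in the estimates.

Let $Y$ be as in (\ref{Y}) and $\rho=e^{-y}$. Fix $s=e^{\ii\theta}$ and define on $E$ the functions
\[\psi(x)=\E_x[s^Xe^{-Y}]\,,\quad u=1-\psi\,,\quad g=\rho\psi\,,\quad
R=1-|\psi|^2\,,\quad S=1-|g|^2\,.\]
Note that $R\le2\re u\le2|u|$. Put
\[\Pi=s^\chi\prod_ig(x_i)\,,\qquad\Pi_i=s^\chi\prod_{j\neq i}g(x_j)\,,\qquad
D(x)=\E_x|1-\Pi|^2\,.\]
The branching property gives $\psi(x)=\E_x[\Pi]$, so that $D(x)=|u(x)|^2+\E_x|\Pi-\psi(x)|^2$.

We introduce two kernels on $E$:
\[Lh(x)=\E_x\Big[\sum_ih(x_i)\Pi_i\Big]\,,\qquad
Qh(x)=\E_x\Big[\sum_ih(x_i)\int_0^1\prod_{j\neq i}(1-tS(x_j))\,dt\Big]\,.\]
The kernel $L$ is the differential of $f_x(s,\cdot)$ at $g$. We denote by $|L|(x,\cdot)$ the total
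variation of the complex measure $L(x,\cdot)$. It is a kernel because $E$ is standard Borel. Finally
we set
\[T=\tfrac12(|L|+Q)\,,\qquad Uh=T(\rho h)\,,\qquad G=\sum_{n\ge0}U^n\,.\]

\begin{lemma}\label{kernels}
We have $|L|\le T\le M\le2KT$ as positive kernels, and
\begin{equation}\label{harm}
TS\le R-\frac\delta2D\,.
\end{equation}
\end{lemma}

\begin{proof}
The integral in the definition of $Q$ is at most $1$. Since $1-tS\ge(1-S)^t$, it is at least
$\int_0^1|\Pi_i|^{2t}dt\ge|\Pi_i|$. Hence $|L|\le Q\le M$. This integral is also at least
$\int_0^1(1-t)^{\nu-1}dt=1/\nu$. So for $h\ge0$, the Cauchy--Schwarz inequality and (A2) give
\[(Mh(x))^2\le\E_x\Big[\nu\sum_ih(x_i)\Big]\,\E_x\Big[\sum_i\frac{h(x_i)}\nu\Big]
\le K\,Mh(x)\,Qh(x)\,.\]
Thus $M\le KQ\le2KT$.

We now bound $QS$ and $|L|S$. Integrating the derivative of $t\mapsto\prod_i(1-tS(x_i))$, we find
\begin{equation}\label{QS}
QS(x)=1-\E_x|\Pi|^2=R(x)-\E_x|\Pi-\psi(x)|^2\,.
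\end{equation}
Fix $x$, and choose a function $\zeta$ of modulus $1$ such that $L(\zeta S)(x)=|L|S(x)$. For $|z|<1$,
put
\[g_z=\frac{g+z\zeta}{1+z\zeta\bar g}\,,\qquad F(z)=f_x(s,g_z)\,.\]
Then $|g_z|\le1$, the function $F$ is holomorphic, $F(0)=\psi(x)$ and $F'(0)=L(\zeta S)(x)$. With
$a=1/(1+\delta)$, we have for every complex number $w$
\[1-|w|^2-\delta|1-w|^2=\frac{a^2-|w-\delta a|^2}a\,.\]
So by (A1), $F$ takes its values in the closed disc with centre $\delta a$ and radius $a$. The
Schwarz--Pick lemma yields
\[|L|S(x)=|F'(0)|\le\frac{a^2-|F(0)-\delta a|^2}a=R(x)-\delta|u(x)|^2\,.\]
Averaging this inequality with (\ref{QS}) gives (\ref{harm}).
\end{proof}

\noindent The use of $g_z$ is the standard proof of the Schwarz--Pick inequality in a polydisc, see
\cite{ru}.

Since $U\le M$ and the height is bounded, the sum which defines $G$ is finite. Hence $G$ is a
positive operator such that $G(h-Uh)=h$ for all bounded $h$. All the nonlinear terms that we shall
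meet are controlled by $D$ and by
\[\Gamma(x)=\E_x\Big[\Big(\sum_{i=0}^\nu|w_i|\Big)^2\Big]\,,\qquad
\text{where } w_0=1-s^\chi\ \text{ and }\ w_i=1-g(x_i)\,,\ i\ge1\,.\]

\begin{lemma}\label{green}
The functions $GD$, $GM(\rho|u|^2)$ and $G\Gamma$ are bounded by $CR$.
\end{lemma}

\begin{proof}
We have $S\ge1-\rho|\psi|^2=1-\rho+\rho R$. So (\ref{harm}) gives
$T(1-\rho)+\frac\delta2D\le R-UR$, and therefore
\[GT(1-\rho)+\frac\delta2\,GD\le R\,.\]
Next, $M(\rho|u|^2)\le2K\,UD$ and $GUD\le GD$, which proves the second bound.

For the third, note that $|w_0|\le|1-\Pi|+\sum_{i\ge1}|w_i|$. By the Cauchy--Schwarz inequality and
(A2), this gives $\Gamma\le2D+8KM(|1-g|^2)$. Since $1-g=(1-\rho)+\rho u$, convexity gives
$|1-g|^2\le1-\rho+\rho|u|^2$. Hence
\[\Gamma\le2D+16K^2\,T(1-\rho)+8KM(\rho|u|^2)\,,\]
and it remains to apply $G$.
\end{proof}

\subsection{Derivatives of the generating function}
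Set $q=1$ if (A3) is assumed, and $q=\lfloor2K\rfloor!$ otherwise. Put
$\gamma=\gamma(\theta)=|1-s^q|$. In both cases,
\begin{equation}\label{period}
\gamma^2m(x)\le C\,\E_x|1-s^\chi|^2\le C\,\Gamma(x)\,.
\end{equation}
In the first case this is (A3). In the second, an integer $n\in[1,2K]$ divides $q$, so that
$|1-s^n|\ge n\gamma/q$. Then (\ref{period}) follows, because $\E_x[\chi;\chi\le2K]\ge m(x)/2$ by
(A2).

By (\ref{period}) and Lemma \ref{green}, we have $\gamma^2Gm\le CR$. We also need a bound of first
order in $\gamma$. It comes from the imaginary part of the branching equation.

\begin{lemma}\label{phase}
We have $\gamma\,Gm\le C|u|$.
\end{lemma}

\begin{proof}
The variable $\Pi$ is the product of the numbers $1-w_i$, $0\le i\le\nu$, which lie in the closed
unit disc. Therefore $|\Pi-1+\sum_iw_i|\le\sum_{i<j}|w_iw_j|$. With $I(x)=\E_x[\sin\theta\chi]$, this
gives
\[|\im\psi-I-M(\im g)|\le\Gamma\,.\]
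Moreover $0\le M-T\le M-|L|\le|M-L|$, and $|1-\Pi_i|\le\sum_j|w_j|$. Hence
\[|(M-T)(\im g)(x)|\le\E_x\Big[\sum_{i\ge1}|w_i|\,|1-\Pi_i|\Big]\le\Gamma(x)\,.\]
As $T(\im g)=U(\im\psi)$, we obtain $|\im\psi-U(\im\psi)-I|\le2\Gamma$. Applying $G$,
\begin{equation}\label{GI}
|GI|\le|\im\psi|+2G\Gamma\le C|u|\,.
\end{equation}

Write $\theta=\theta_0+t$, with $\theta_0\in(2\pi/q)\mathbb{Z}$ and $|t|\le\pi/q$. Then
$2q|t|/\pi\le\gamma\le q|t|$. We claim that for some $A$ depending only on $q$, and all
$n\in\mathbb{Z}_+$,
\[|t|n\le\sgn(t)\sin(n\theta)+A|1-s^n|^2+At^2n^2\,.\]
If $|t|n\ge\pi/q$, the last term exceeds $|t|n+1$ for $A$ large. If $e^{\ii n\theta_0}=1$, the claim
follows from the inequality $\sin a\ge a-a^2$, $a\ge0$. In the remaining case, $n\theta$ is at
distance at least $\pi/q$ from $2\pi\mathbb{Z}$, and the middle term exceeds $\pi+1$ for $A$ large.

Take $n=\chi$ and integrate. By (A2) and (\ref{period}), we get $|t|m\le\sgn(t)I+C\Gamma$. We
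conclude by applying $G$, together with (\ref{GI}) and Lemma \ref{green}.
\end{proof}

Condition (A2) bounds the second moments of $\chi$ and $\nu$ by $K^2$. As the height is bounded,
$\psi$ is then twice continuously differentiable in $\theta$, with derivatives which are bounded on
$E$. The following estimate is the key to our results.

\begin{proposition}\label{key}
For all $\theta$ and all types,
\[\gamma\,|\psi'|\le C\,|1-\psi|\qquad\text{and}\qquad\gamma^2\,|\psi''|\le C\,(1-|\psi|^2)\,.\]
\end{proposition}

\begin{proof}
Differentiating the identity $\psi(x)=\E_x[\Pi]$, we get
$\psi'(x)=\E_x[\ii\chi\Pi]+L(\rho\psi')(x)$. Hence $|\psi'|\le m+U|\psi'|$, so that $|\psi'|\le Gm$.
The first bound follows from Lemma \ref{phase}.

Differentiating twice and using (A2), we get
\begin{align*}
|\psi''(x)|&\le U|\psi''|(x)+\E_x\Big[\Big(\chi+\sum_i(\rho|\psi'|)(x_i)\Big)^2\Big]\\
&\le U|\psi''|(x)+2Km(x)+2KM(\rho|\psi'|^2)(x)\,.
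\end{align*}
By the first bound, (\ref{period}) and Lemma \ref{green},
\begin{equation}\label{source}
\gamma^2|\psi''|\le C\,G\big(\gamma^2m+M(\rho|u|^2)\big)\le CR\,.\qedhere
\end{equation}
\end{proof}

\section{Point probabilities and conditioned trees}\label{proofs}

We first remove the assumption of bounded height. Add the generation to the type, and give an empty
litter to the individuals of generation $n$. This preserves (A1)--(A3) and (\ref{expo}). As
$n\to\infty$, the truncated variables increase to $X$ and $Y$. Since the scores are integers, all
the terms in Theorems \ref{bound} and \ref{refined} converge. So it is enough to prove these two
theorems for trees of bounded height.

\subsection{Proofs of Theorems \ref{bound} and \ref{refined}}
Let $p(l)=\E_x[e^{-Y};X=l]$, and regard $u$ and $R$, at the type $x$, as functions of
$\theta\in[-\pi,\pi]$. Fix $k\ge1$. Let $\beta_0:\mathbb{R}\to[0,1]$ be a smooth function, equal to
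$1$ on $[0,1]$ and to $0$ on $[4,\infty)$. The periodic function $\beta=\beta_0(k^2\gamma^2)$
satisfies $|\beta'|\le Ck$ and $|\beta''|\le Ck^2$. Put $v=((1-\beta)u)''$. Two integrations by parts
give, for $l\ge1$,
\[-2\pi p(l)=\int\beta u\,e^{-\ii l\theta}d\theta-\frac1{l^2}\int v\,e^{-\ii l\theta}d\theta\,.\]
Let $\sigma$ be the supremum of $|u|$ on the set $\{\gamma\le2/k\}$, whose measure is at most $C/k$.
The function $v$ vanishes where $\gamma<1/k$, and by Proposition \ref{key},
\[|v|\le Ck^2\sigma\,{\bf 1}_{\{\gamma\le2/k\}}+CR\gamma^{-2}\,.\]
It follows that
\begin{equation}\label{F1}
k\,p(k)\le C\sigma+\frac Ck\int_{\gamma\ge1/k}\frac R{\gamma^2}\,d\theta\,.
\end{equation}
Now let $l=k+j$, where $1\le j\le k$ is a multiple of $q$. Then
$|e^{-\ii l\theta}-e^{-\ii k\theta}|\le j\gamma\wedge2$. On $\{\gamma\ge1/k\}$ we also have
$|l^{-2}e^{-\ii l\theta}-k^{-2}e^{-\ii k\theta}|\le4k^{-2}(j\gamma\wedge1)$. Hence
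\begin{equation}\label{F2}
k\,|p(l)-p(k)|\le C\,\frac jk\,\sigma
+\frac Ck\int_{\gamma\ge1/k}\frac R{\gamma^2}\,(j\gamma\wedge1)\,d\theta\,.
\end{equation}
With $\ee=\omega(j/k)$, we have $j/k\le\ee\le1$ and
\begin{equation}\label{F3}
\frac1k\int_{\gamma\ge1/k}\frac{d\theta}{\gamma^2}\le C\,,\qquad
\frac1k\int_{\gamma\ge1/k}\frac{j\gamma\wedge1}{\gamma^2}\,d\theta\le C\ee\,.
\end{equation}
When $Y=0$, we have $R\le2|u|\le4\p_x(X>0)$, and Theorem \ref{bound} follows.

Under (A3), $q=1$ and $2|\theta|/\pi\le\gamma\le|\theta|$. Thus
\[\sigma\le C\,\E_x[(X/k+Y)\wedge1]\,,\qquad
R\le2\re u\le2\E_x[Y\wedge1]+4\E_x[(\theta X)^2\wedge1]\,.\]
Note that $\int_{\mathbb{R}}((\theta X)^2\wedge1)\,\theta^{-2}d\theta=4X$. Together with (\ref{F3})
and Fubini's theorem, this bounds the last terms of (\ref{F1}) and (\ref{F2}) respectively by
\[C\,\E_x[Y\wedge1]+C\,\E_x[(X/k)\wedge1]\qquad\text{and}\qquad
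C\ee\,\E_x[Y\wedge1]+C\,\E_x[(X/k)\wedge\ee]\,.\]
Since $\ee\,((X/k+Y)\wedge1)\le(X/k+\ee Y)\wedge\ee$, Theorem \ref{refined} follows.\qed

\subsection{Proofs of Theorem \ref{transfer} and Corollary \ref{cont}}
For ${\rm j}\in\mathbb{Z}_+^r$, with the convention $0\cdot\infty=0$, the variable
$\langle{\rm j},Y_n\rangle$ is an additive functional. Set
\[F_{n,{\rm j}}(t)=a_nb_n\,\E\big[e^{-\langle{\rm j},Y_n\rangle};X_n=\lfloor ta_n\rfloor\big]\,.\]
Only ${\rm j}=0$ is needed for part 1. Fix $\eta>0$. Condition (\ref{small}) implies that
$b_n\E[(X_n/a_n)\wedge1]$ is bounded. By Theorem \ref{refined}, there is then a constant $C'$ such
that $F_{n,{\rm j}}(t)\le C'/t$ for $t\ge\eta$ and $n$ large. By the same theorem and (\ref{small}),
\[\lim_{h\to0}\ \limsup_{n\to\infty}\ \sup_{\eta\le t\le t'\le(1+h)t}
|F_{n,{\rm j}}(t')-F_{n,{\rm j}}(t)|=0\,.\]
By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence which converges to a
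continuous function, uniformly on each interval $[\eta,\infty)$. The measures $F_{n,{\rm j}}(t)\,dt$
converge vaguely by assumption, so the limit $F_{\rm j}$ does not depend on the subsequence. This
proves part 1, with $\varphi=F_0$.

If $k_n/a_n\to t$ and $\varphi(t)>0$, then
$\E[e^{-\langle{\rm j},Y_n\rangle}\,|\,X_n=k_n]\to F_{\rm j}(t)/\varphi(t)$ for all ${\rm j}$. These
are the moments of a vector with values in $[0,1]^r$. So the conditional laws converge to a law
$\mu_t$ which depends only on $t$. The same moments identify the joint limit as
$\varphi(t)\,dt\,\mu_t(dy)$. This proves the theorem.

For the corollary, fix $t\ge1$ and observe the process at the multiples of
$\tau=t/\lfloor t\rfloor\in[1,2]$. We obtain a discrete tree, which we stop at generation
$\lfloor t\rfloor$. Take $\chi=\nu$ in generation $\lfloor t\rfloor-1$ and $\chi=0$ elsewhere, so
that $X=Z_t$. It suffices to check (A1)--(A3) uniformly in $\tau\in[1,2]$.

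In case $(a)$, Lemma \ref{litters} applies with $j=0$ to a type which can die out. For a type which
can split into two copies of itself, it applies with $j=1$. Each entry of the mean matrix at time
$\tau$ is either identically zero or bounded below on $[1,2]$, and second moments are bounded. This
gives (A2). The probability that nothing happens before time $\tau$ is bounded below, which gives
(A3).

In case $(b)$, let killed particles go on branching in a cemetery state, and let $\bar\nu\ge\nu$ be
the total number of particles at time $\tau$. Given the genealogy, each of them is distributed
according to the transition kernel $P_\tau$ of the motion. So for $h\ge0$ vanishing at the cemetery,
\[Mh=\E[\bar\nu]\,P_\tau h\,,\qquad\E_x\Big[\nu\sum_ih(x_i)\Big]\le\E[\bar\nu^2]\,P_\tau h(x)\,,\]
and $\p_x(\nu=1)\ge\p(\bar\nu=1)\,P_\tau{\bf 1}_E(x)$. This gives (A2) and (A3). If $p_0>0$, Lemma
\ref{litters} applies with $j=0$. If $p_2>0$, let $\xi'_1$ be the litter conditioned on exactly one
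branching event, which is binary. Let $\xi_0$ and $\xi_1$ be the contributions of its two particles.
Each is distributed as the litter conditioned on no branching, so the lemma applies with $j=1$.\qed

\subsection{Proof of Theorem \ref{analytic}}
Assume first that the height is bounded, and take $Y=0$. By (\ref{expo}), $\psi$ is smooth in
$\theta$. By Proposition \ref{key} and (\ref{source}), there is $C_1\ge1$ such that
\[\gamma|\psi'|\le C_1|u|\qquad\text{and}\qquad G(\gamma^2m+M(|u|^2))\le C_1|u|\,.\]
Let $A(z)=\sum_{j\ge1}a_jz^j$ be the solution of
\[A(z)=C_1z+C_1\sum_{n\ge2}(4KA(z))^n\,.\]
Its coefficients are nonnegative, and it converges near $0$ by the implicit function theorem. Fix
$\theta$ with $\gamma>0$, and put $\alpha_j=|\psi^{(j)}|/j!$. We show by induction that
\begin{equation}\label{major}
\alpha_j\le a_j\,|u|\,\gamma^{-j}\,.
\end{equation}
This holds for $j=1$. For $j\ge2$, expand $\Pi$, taken at $\theta+t$, in powers of $t$. In the
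coefficient of $t^j$, the terms which contain a derivative $\psi^{(j)}(x_i)$ have expectation
$L\psi^{(j)}/j!$. The sum of the other terms is bounded in modulus by the coefficient of $t^j$ in
\[\sum_{n\ge2}\frac1{n!}\Big(t\chi+\sum_i\sum_{l=1}^{j-1}\alpha_l(x_i)t^l\Big)^n\,.\]
By the induction hypothesis, and since $a_1\ge1$, this is at most the coefficient of $t^j$ in
$\sum_{n\ge2}A(t/\gamma)^nW^n/n!$, where $W=\gamma\chi+\sum_i|u(x_i)|$. As $\gamma$ and $|u|$ are at
most $2$, condition (\ref{expo}) gives
\[\E_x[W^n]\le4^n\,\E_x\Big[\gamma^2\chi^n+\nu^{n-1}\sum_i|u(x_i)|^2\Big]
\le(4K)^nn!\,\big(\gamma^2m+M(|u|^2)\big)(x)\,.\]
Therefore $\alpha_j\le U\alpha_j+C_1^{-1}a_j\gamma^{-j}(\gamma^2m+M(|u|^2))$. Applying $G$ proves
(\ref{major}).

Thus $\alpha_j\le(C/\gamma)^j$ for all $j\ge1$, where we may take $C\ge q$. So $\psi$ is real analytic
on $\{\gamma>0\}$. Its Taylor series at $\theta$ converges on the complex disc of radius
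$\gamma(\theta)/2C$, where its sum is bounded by $2$. The real diameter of this disc contains no zero
of $\gamma$, so these local extensions agree with $\psi$ and with each other. By Morera's theorem they
continue the generating function from the unit disc to $\Delta$, with $c=1/2C$.

In the general case, the generating functions of the truncated trees are bounded by $2$ on $\Delta$
and converge in the open unit disc. We conclude by Vitali's theorem.\qed

\subsection{Proof of Theorem \ref{height}}
Part 1 combines the Schwarz--Pick lemma with the computation behind Birkhoff's contraction
coefficient \cite{bi}. Write $f_x(g)=f_x(1,g)$, and put $\phi(x)=\E_x[s^N]$ and
$\phi_r(x)=\E_x[s^N;H<r]$. Then
\[\phi_0=0\,,\qquad\phi_{r+1}(x)=sf_x(\phi_r)\,,\qquad\phi(x)=sf_x(\phi)\,.\]
Let $z(w)=(1+w)/(1-w)$. Condition (A1) says that $\re z(f_x(g))\ge\delta$ whenever $f_x(g)\neq1$.
Moreover $z(sw)=(z(w)+\tau)/(1+\tau z(w))$.

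Suppose that $z(\phi)\le A\,z(\phi_r)$ on $E$, for some $A>1$. For $r=0$ such a constant exists,
since $\phi\le s$. Write $z(\phi)=A^\vartheta z(\phi_r)$, with $\vartheta:E\to[0,1]$. For $\re t>0$,
define $g_t$ by $z(g_t)=t^\vartheta z(\phi_r)$. Then $|g_t|<1$, $g_1=\phi_r$ and $g_A=\phi$.

If the type $x$ is almost surely childless, then $\phi(x)=\phi_{r+1}(x)$. Otherwise
$F(t)=z(f_x(g_t))-\delta$ is holomorphic on the right half plane, has nonnegative real part, and is
real on $(0,\infty)$. The Schwarz--Pick lemma gives $F(A)\le AF(1)$. Set
\[b=\frac{F(1)}{\delta+\tau}\,,\qquad
\kappa=\Big(\frac{\tau(\delta+\tau)}{1+\tau\delta}\Big)^{1/2}\in[\sqrt{\delta\tau},1)\,.\]
Using the inequality $(1+b)(1+\kappa^2Ab)\ge b(1+\kappa\sqrt A)^2$, we obtain
\[\frac{z(\phi(x))}{z(\phi_{r+1}(x))}\le\frac{(1+Ab)(1+\kappa^2b)}{(1+b)(1+\kappa^2Ab)}
=1+\frac{(A-1)(1-\kappa^2)\,b}{(1+b)(1+\kappa^2Ab)}
\le\Big(\frac{\sqrt A+\kappa}{1+\kappa\sqrt A}\Big)^2.\]
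If $\sqrt A=\coth a$ and $\kappa=\tanh a'$, the last term is $\coth^2(a+a')$. Since
$a'\ge\sqrt{\delta\tau}$, induction gives
\[\frac{1-\phi_r}{1-\phi}\le\frac{z(\phi)}{z(\phi_r)}\le\coth^2(r\sqrt{\delta\tau})\,.\]
Subtracting $1$ proves part 1.

We turn to part 2, where the constants may also depend on the law of $N$. Put $\bar F(k)=\p_x(N>k)$
and $\beta=(1-\alpha)/2$. Karamata's theorem and Potter's bounds \cite[Section 1.5]{bgt} give
\begin{equation}\label{potter}
\E_x[(N/k)\wedge\ee]\le C\ee^\beta\bar F(k)\,,\qquad1/k\le\ee\le1\,.
\end{equation}
So Theorem \ref{transfer} applies to $X_n=N-1$, $a_n=n$ and $b_n=1/\bar F(n)$, with
$\varphi(t)=\alpha t^{-1-\alpha}$. This gives the asymptotics of $\p_x(N=k)$.

For the height, we condition on $X=N-1=k$, which is equivalent up to a change of constants. Since
$H\le X$, we may assume $1\le t\le\sqrt k$. Let $r=\lceil t\sqrt k\,\rceil$, and apply part 1 with
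$s=e^{-\lambda}$ and $\lambda=\delta t^2/(36k)$. Then $\tau\ge\lambda/4$, so that
$2r\sqrt{\delta\tau}\ge\delta t^2/6$, while $3k\lambda=\delta t^2/12$. Moreover
$1-\E_x[s^N]\le Ct^2\bar F(k)$ by (\ref{potter}). Hence, with $h=e^{-\delta t^2/30}$,
\begin{equation}\label{window}
\p_x(N\le3k,\,H\ge r)\le Ch^2\bar F(k)\,.
\end{equation}
In particular $\p_x(H\ge r)\le C\bar F(k)$.

Let $\tilde p(l)=\p_x(X=l,\,H\ge r)$. We apply Theorem \ref{refined} with $Y=0$, and with $Y$ equal
to $\infty$ on $\{H\ge r\}$ and to $0$ elsewhere, and we subtract. By (\ref{potter}),
\[|\tilde p(l)-\tilde p(k)|\le\frac Ck\,\omega(h)^\beta\,\bar F(k)\,,\qquad k\le l\le k+hk\,.\]
There are at least $hk$ such integers $l$, and the sum of $\tilde p(l)$ over them is bounded by
(\ref{window}). Therefore
\[\tilde p(k)\le\frac Ck\,\big(h+\omega(h)^\beta\big)\,\bar F(k)\,.\]
Dividing by $\p_x(X=k)\sim\alpha\bar F(k)/k$ ends the proof.\qed

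\end{document}
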